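\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathabx, a4wide, tikz, hyperref}
\usetikzlibrary{matrix}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\spin}{\mathfrak{s}}
\newcommand{\spint}{\mathfrak{t}}
\newcommand{\acr}{\mathfrak{a}}
\newcommand{\HS}{\mathit{HS}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\HSt}{\widecheck{\mathit{HS}}}
\newcommand{\HSf}{\widehat{\mathit{HS}}}
\newcommand{\HSb}{\overline{\mathit{HS}}}
\newcommand{\CPbar}{\overline{\mathbb{C}P}^2}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Rin}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ztwo}{\mathbb{F}}

\begin{document}

\title[A short proof of the $\Pin$ surgery exact triangle]{A short proof of the surgery exact triangle in $\Pin$-monopole Floer homology}
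\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lin's surgery exact triangle for $\Pin$-monopole Floer homology, in all three flavors and including the linearity and invariance of the third map. The unit in the Floer homology of $S^3$ is carried by a two-sphere on which conjugation acts freely. We use this sphere to show that the invariant part of the iterated mapping cone is acyclic as soon as the whole cone is.
\end{abstract}
\maketitle

\section*{Introduction}
The purpose of this note is to simplify the proof of the surgery exact triangle in $\Pin$-monopole Floer homology. This theory was constructed by Lin (\cite{Lin1}) as a counterpart of Manolescu's invariants (\cite{Man}) within the framework of Kronheimer and Mrowka (\cite{KM}). The monopole Floer complexes of a closed connected oriented three manifold $Y$ can be set up so that conjugation acts on them by an involution $\jmath$. The homology groups of the invariant subcomplexes are denoted by $\HSt_{\bullet}(Y)$, $\HSf_{\bullet}(Y)$ and $\HSb_{\bullet}(Y)$. Writing $\ztwo=\mathbb{Z}/2\mathbb{Z}$, they are modules over
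\begin{equation*}
\Rin=\ztwo[[V]][Q]/(Q^3).
\end{equation*}

Let $Z$ be a compact connected oriented three manifold bounded by a torus. Take oriented simple closed curves $\gamma_1,\gamma_2,\gamma_3$ in $\partial Z$ with
\begin{equation*}
\gamma_1\cdot \gamma_2=\gamma_2\cdot\gamma_3=\gamma_3\cdot\gamma_1=-1.
\end{equation*}
Let $Y_i$ be the Dehn filling along $\gamma_i$, and let $W_i$ be the $2$-handle cobordism from $Y_i$ to $Y_{i+1}$, with indices modulo three. We prove the main theorem of \cite{Lin2}.

\begin{thm}[Lin]\label{main}
Assume that $W_3$ is not spin. Then there is an $\Rin$-linear map $\check{F}_3$ which fits in an exact triangle
\begin{center}
\begin{tikzpicture}
\matrix (m) [matrix of math nodes,row sep=2em,column sep=1.5em,minimum width=2em]
  {
  \HSt_{\bullet}(Y_2) && \HSt_{\bullet}(Y_3)\\
  &\HSt_{\bullet}(Y_1) &\\};
  \path[-stealth]
  (m-1-1) edge node [above]{$\HSt_{\bullet}(W_2)$} (m-1-3)
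  (m-2-2) edge node [below left]{$\HSt_{\bullet}(W_1)$} (m-1-1)
  (m-1-3) edge node [below right]{$\check{F}_3$} (m-2-2);
\end{tikzpicture}
\end{center}
and which depends only on the surgery turning $Y_3$ into $Y_1$. The from and bar groups fit in triangles with the same properties.
\end{thm}

Lin reduces exactness to the acyclicity of $M^{\jmath}$, the invariant part of an iterated mapping cone $M$ built from $W_1$ and $W_2$. He then carries out equivariantly the argument of Kronheimer, Mrowka, Ozsv\'ath and Szab\'o (\cite{KMOS}), which uses pentagons of metrics on the triple composites. This is delicate, because two of the three double composites may induce nonzero maps. It takes a $\Pin$ blow-up formula, a description of obstructed reducible moduli spaces, the action of $H_1(Y)$, and a spectral sequence followed to its fourth page. To our knowledge no other proof has appeared.

None of these equivariant computations is needed. The class $1\in\HSf_{\bullet}(S^3)$ is the fundamental class of a critical two-sphere on which $\jmath$ is the antipodal map. Let $\D$ be the cellular chain complex of this sphere, with two cells in each dimension. Multiplication by $1$ is a quasi-isomorphism, and it factors as
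\begin{equation*}
M^{\jmath}\longrightarrow (M\otimes \D)^{\jmath}\longrightarrow M^{\jmath}.
\end{equation*}
The middle complex has a filtration whose three quotients are copies of $M$. But $M$ is the cone of the usual surgery triangle, so it is acyclic. Hence so is $M^{\jmath}$.

What is left is to construct $M$ and to let chains on the sphere act on it. A single comparison lemma provides this action, relates $M$ to the cone of \cite{KMOS}, and shows that the third map is $\Rin$-linear and well defined.

\vspace{0.3cm}
We use the general Morse-Bott formalism, recalled in Section \ref{review}, and two results of \cite{KMOS} in which conjugation plays no role: the count of solutions on a punctured $\CPbar$, and the usual triangle. No result of \cite{Lin2} is assumed. However, the construction of $M$ and the definition of the third map are Lin's. The comparison lemma merges his arguments for linearity and invariance, which go back to Bloom (\cite{Blo}). Reducing acyclicity to a simpler theory is also a familiar device. It is built into the involutive theories (\cite{Lin4}, \cite{HHSZ}), whose complexes are by definition extensions of two copies of the usual one, and it appears in Heegaard Floer homology as Nakayama's lemma (see for example Appendix B of \cite{Nah}). Our contribution is to make such a reduction available here, by means of the factorization above.

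\vspace{0.5cm}
\section{Overview of the Floer theoretic input}\label{review}
In this section we state the formal properties of Floer complexes that we use. The references are Chapters $24$--$26$ of \cite{KM} and Chapters $3$ and $4$ of \cite{Lin1}. For families parametrized by polygons see \cite{KMOS} and \cite{Blo}, and Sections $3$ and $4$ of \cite{Lin3} in the Morse-Bott case. We fix one of the three flavors and omit it from the notation, as the argument is the same for all of them. Coefficients are in $\ztwo$.

\vspace{0.3cm}
\textbf{Chain complexes.} By \textit{data} on a manifold we mean a metric and a perturbation of the Seiberg-Witten equations. Different spin$^c$ structures may be given different data, taken from a finite list. This keeps the usual bounds uniform, so sums over spin$^c$ structures converge in the completed complexes.

Regular Morse-Bott data on $Y$ define a completed complex $C(Y)$, summed over all spin$^c$ structures, with homology $\HM_{\bullet}(Y)$. It is generated by chains in the critical submanifolds, modulo degenerate chains. For nondegenerate data it is the complex of \cite{KM}. Conjugation identifies the solutions for $\spin$ with the solutions for $\bar{\spin}$ and the conjugate data. We call data \textit{symmetric} if those used for $\bar{\spin}$ are always conjugate to those used for $\spin$. Regular symmetric data exist. They give an involution $\jmath$ of $C(Y)$, and $\HS_{\bullet}(Y)=H_*(C(Y)^{\jmath})$.

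\vspace{0.3cm}
\textbf{Maps from families.} Let $W$ be a cobordism from $Y$ to $Y'$. We consider families of data on $W$, fixed on the ends, parametrized by a point, an interval or a polygon $P$. Over a face of $P$ the data may be \textit{broken} along a hypersurface, that is, have an infinite neck there. The face is then a product of families on the two pieces. Adjacent edges may be broken along the same hypersurface or along disjoint ones. A family is \textit{regular} if its moduli spaces are regular and their fibered products along the necks are transverse. A regular family and a spin$^c$ structure define a map
\begin{equation*}
m(P,\spin):C(Y)\rightarrow C(Y').
\end{equation*}
We also allow $W$ to be \textit{punctured}, meaning that it has an additional incoming end $S^3$. The domain is then $C(Y)\otimes\hat{C}(S^3)$, with the diagonal involution. Here $\hat{C}(S^3)$ is the \textit{from} complex for the round metric and a small symmetric perturbation. The following properties hold.
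\begin{enumerate}
\item[(A)] Regular data over $\partial P$ extend to a regular family over $P$, since the space of data is contractible. The extension can be put in general position with respect to countably many given maps to the critical submanifolds. If $P$ is a point or an interval, and the data on the ends and over $\partial P$ are symmetric, it can be chosen symmetric.
\item[(B)] Conjugation intertwines $m(P,\spin)$ and $m(\bar{P},\bar{\spin})$, where $\bar{P}$ is the conjugate family.
\item[(C)] Let $F=P_1\times P_2$ be broken along a hypersurface separating $Y$ from $Y'$. The sum of the maps $m(F,\spin)$ over the $\spin$ restricting to $\spin_1$ and $\spin_2$ is $m(P_2,\spin_2)\circ m(P_1,\spin_1)$.
\item[(D)] Let $F=P_1\times P_2$ be broken along a round sphere with a small nondegenerate perturbation, which bounds a compact piece $N$ carrying $P_1$. Suppose that no solution on $N$ over $P_1$, broken or not, has a stable limit. Then
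\begin{equation*}
m(F,\spin)=\sum_{\acr\text{ unstable}} n_{\acr}(P_1,\spin|_N)\, m_{\acr}(P_2,\spin|_{W\setminus N}).
\end{equation*}
Here $n_{\acr}$ counts the points of the zero dimensional moduli spaces on $N$ with limit $\acr$, and $m_{\acr}$ is defined by the solutions on the other piece with limit $\acr$. (Moduli spaces of positive dimension on $N$ give degenerate chains, as the evaluation maps are constant along them.)
\item[(E)] If all the codimension one faces $F$ of $P$ are as in (C) or (D), then
\begin{equation*}
\partial\circ m(P,\spin)+m(P,\spin)\circ\partial=\sum_F m(F,\spin).
\end{equation*}
\end{enumerate}
For a single symmetric choice of data, the sum over all $\spin$ induces the map $\HS_{\bullet}(W)$.

\vspace{0.3cm}
\textbf{The module structure.} The critical submanifolds generating $\hat{C}(S^3)$ are two-spheres, one for each negative eigenvalue of the Dirac operator, and $\jmath$ is antipodal on each. The fundamental class of the top sphere is $1\in\Rin\cong\HSf_{\bullet}(S^3)$. Decompose this sphere into cells $d_i,\jmath d_i$ of dimension $i=0,1,2$, so that
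\begin{equation}\label{cells}
\partial d_0=0,\qquad \partial d_1=d_0+\jmath d_0,\qquad \partial d_2=d_1+\jmath d_1,
\end{equation}
and let $\D$ be the cellular complex. The same identities hold for the Floer differential, because trajectories to the lower spheres raise dimension by at least three and so contribute degenerate chains. Thus we have an equivariant chain map $\D\rightarrow\hat{C}(S^3)$, and the invariant cycle $\rho_1=d_2+\jmath d_2$ represents $1$.

Let $C(Y)$ and $C'(Y)$ come from two choices of data. Regular data on the punctured cylinder define a chain map
\begin{equation*}
u:C(Y)\otimes\hat{C}(S^3)\rightarrow C'(Y).
\end{equation*}
The invariance of the Floer groups and the definition of their module structure say the following.
\begin{enumerate}
\item[(F)] The map $u(\,\cdot\otimes\rho_1)$ induces the canonical isomorphism on $\HM_{\bullet}(Y)$. If all the data are symmetric and $\rho$ is an invariant cycle representing $r\in\Rin$, then $u(\,\cdot\otimes\rho)$ induces on $\HS_{\bullet}(Y)$ the canonical isomorphism multiplied by $r$.
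\end{enumerate}

All these maps are defined only on chains transverse to the relevant evaluation maps. As in \cite{Lin1}, one passes to the subcomplex of chains transverse to a countable collection of maps, taken $\jmath$-invariant in the symmetric case. This changes neither $H_*(C)$ nor $H_*(C^{\jmath})$. In each argument below only countably many chains are inserted at the puncture. We put these in general position by rotating the spheres, and then choose the subcomplexes, working back from the targets of the maps to their sources. This will be left implicit.

\vspace{0.5cm}
\section{Some results on blow-ups}\label{blowups}
In this section we describe certain families of data which contribute nothing to the boundary formula (E). The discussion is not equivariant.

Let $N$ be the complement of a ball in $\CPbar$, a disk bundle over a sphere $E$ of square $-1$, and let $S=\partial N$. We fix once and for all a metric of positive scalar curvature on $N$ which is a round cylinder near $S$ and is invariant under complex conjugation. The construction of \cite{GL}, applied to the Fubini-Study metric, gives one. Let $N^*$ be $N$ with a cylindrical end, and let $\spin_k$ be the spin$^c$ structure with $\langle c_1(\spin_k),[E]\rangle=2k-1$.

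For a small nondegenerate perturbation on $S$ the critical points form a sequence of reducibles $\acr_i$, $i\in\mathbb{Z}$, which are stable exactly when $i\geq0$. The moduli space on $N^*$ for $\spin_k$ with limit $\acr_i$ has formal dimension
\begin{equation}\label{dim}
\begin{cases}
-k(k-1)-2i-1 & \text{if } i\geq0,\\
-k(k-1)-2i-2 & \text{if } i<0.
\end{cases}
\end{equation}
For small regular perturbations it is a single point when this number is zero. These facts are established in the proof of Proposition $5.2$ of \cite{KMOS}; see also Section $39.3$ of \cite{KM}.

\begin{lemma}\label{nostable}
Perturb the equations along the end of $N^*$ by a path of tame perturbations which starts at zero and is eventually constant. If the length and the derivatives of this path are small enough, no solution for $\spin_0$ or $\spin_1$ has a stable limit.
\end{lemma}
\begin{proof}
Let $(A,s,\phi)$ be such a solution in the blown-up configuration space. The spinor $\phi$ is nonzero, and it decays exponentially because a stable point has positive eigenvalue. The scalar curvature is positive, so up to gauge the unperturbed equations have only one finite energy solution on $N^*$, the reducible one, and only the constant solution on $\mathbb{R}\times S$. By compactness, as the perturbation tends to zero $(A,s\phi)$ tends to that reducible up to gauge, uniformly on $N$ and on the unit segments of the end. Hence $F^+_{A^t}$ is uniformly small, and the perturbed Dirac equation gives $\|D_A^+\phi\|_{L^2}\leq\varepsilon\|\phi\|_{L^2_{1,A}}$ with $\varepsilon$ as small as we like. The Weitzenb\"ock formula gives $\|D_A^+\phi\|_{L^2}\geq \kappa\|\phi\|_{L^2_{1,A}}$ for a fixed $\kappa>0$, a contradiction.
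\end{proof}

A \textit{cap} is a choice of small regular perturbations on $N$ and $S$, the latter being nondegenerate. Here small means that Lemma \ref{nostable} applies to the interpolations in the next proof. We take this condition to be invariant under $\jmath$ and under the complex conjugation of $N$.

Suppose now that a possibly punctured cobordism contains a sphere $E$ of square $-1$. Its spin$^c$ structures are the sums $\spint\#\spin_k$, with $\spint$ a spin$^c$ structure on the complement of $E$. We write
\begin{equation*}
m(P,\spint)=\sum_{k\in\mathbb{Z}} m(P,\spint\#\spin_k),
\end{equation*}
using the same family $P$ for all $k$. Data are \textit{capped} if they are broken along the boundary of a tubular neighborhood of $E$, identified with the disk bundle $N$, and restrict to a cap on it. A face $F$ is \textit{null} if it is as in (D) and $m(F,\spint)=0$ for all $\spint$.

\begin{lemma}\label{null}
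Regular capped data are null. Any two choices of regular capped data which agree on the ends are joined by a concatenation of three null paths. The two choices may also be broken along hypersurfaces as in \textup{(C)}, disjoint from their caps.
\end{lemma}
\begin{proof}
Consider a regular family whose cap is constant. By (\ref{dim}) no solution on $N$ has a stable limit. The number $n_{\acr_i}$ for $\spin_k$ is one if $i=-1-k(k-1)/2$ and zero otherwise. So in (D) the terms for $k$ and $1-k$ cancel, and the family is null.

Now take two choices of capped data, with caps $e$ and $e'$. Let $c$ be a cylinder on $S$ with a small regular perturbation, interpolating from the perturbation at the end of $e'$ to that at the end of $e$. The three paths are as follows.
\begin{enumerate}
\item Keep $e$ fixed, and move the data outside $N$ to some unbroken regular data $b$.
\item Keep $b$ fixed, and move $e$ to the broken data consisting of $e'$ followed by $c$.
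\item Keep $e'$ fixed, and move the remaining data, $c$ followed by $b$, to those of the second choice.
\end{enumerate}
The third path may include an isotopy of the neighborhood of $E$. Indeed, two identifications of $N$ with a tubular neighborhood are isotopic, possibly after composing one with complex conjugation, which is an isometry. The first and third paths have constant cap, so they are null.

For the second path, interpolate linearly from $e$ to the result of gluing $e'$ to $c$ with a finite neck, stretch that neck, and perturb slightly to achieve regularity. The metric on $N^*$ does not change in this process. The dimensions of the parametrized moduli spaces exceed (\ref{dim}) by one. For a stable limit they are negative unless $i=0$ and $k\in\{0,1\}$, and in that case the spaces are empty by Lemma \ref{nostable}. For an unstable limit they are odd, so every $n_{\acr}$ vanishes. Hence this path is null too.
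\end{proof}

\vspace{0.5cm}
\section{The exact triangle}\label{triangle}
We now prove Theorem \ref{main}. In the composite $X=W_1\cup_{Y_2}W_2$, the cocore of the first handle and the core of the second form a sphere $E$ of square $-1$. We take its tubular neighborhoods disjoint from the product region $[0,1]\times Z\subset X$. The complement $B$ of such a neighborhood is $W_3$, reversed and with a ball removed (Section $5$ of \cite{KMOS}). A self-conjugate spin$^c$ structure has $c_1=0$, so it can exist only on a spin manifold. Therefore
\begin{equation}\label{free}
\spint\neq\bar{\spint}\quad\text{for every }\spint\in\mathrm{Spin}^c(B).
\end{equation}
The hypothesis on $W_3$ is used only through this fact.

\begin{defn}
A \textit{system} consists of regular data on $Y_1,Y_2,Y_3,W_1,W_2$ and, for each $\spint\in\mathrm{Spin}^c(B)$, a regular path $\omega_{\spint}$ of data on $X$, taken from a finite list. Each path starts at the given data on $W_1$ and $W_2$, broken along $Y_2$, and ends at capped data $x_{\spint}$. The system is \textit{symmetric} if the data on the $Y_i$ and the $W_i$ are symmetric, and $\omega_{\bar{\spint}}$ is conjugate to $\omega_{\spint}$ for all $\spint$.
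\end{defn}

Symmetric systems exist. Choose symmetric data on the $Y_i$ and the $W_i$ in general position, and then any one regular path $\omega$ as above, with no symmetry imposed. By (\ref{free}) we can use $\omega$ for one member of each pair $\{\spint,\bar{\spint}\}$ and its conjugate for the other.

Given a system, let $C_i=C(Y_i)$, let $f_1$ and $f_2$ be the chain maps of $W_1$ and $W_2$, and set $H=\sum_{\spint}m(\omega_{\spint},\spint)$. By (C), (E) and Lemma \ref{null} we have $\partial H+H\partial=f_2f_1$. So we can form the iterated mapping cone
\begin{equation*}
M=C_3\oplus C_2\oplus C_1,\qquad
\partial_M=\begin{pmatrix}\partial&f_2&H\\0&\partial&f_1\\0&0&\partial\end{pmatrix}.
\end{equation*}
If the system is symmetric, $\partial_M$ commutes with $\jmath$ by (B). Exactness will follow from the next result.

\begin{prop}\label{acyclic}
For a symmetric system, the invariant subcomplex $M^{\jmath}$ is acyclic.
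\end{prop}

We will deduce it from the usual surgery triangle, in the following form.

\begin{thm}[\cite{KMOS}, Theorem $2.4$ and Section $5$]\label{usual}
There is a system with nondegenerate data, and with $\omega_{\spint}$ independent of $\spint$, whose iterated mapping cone is acyclic.
\end{thm}

To match the statements, note that for such a system $H$ is the homotopy of Proposition $5.2$ of \cite{KMOS}. Section $5$ of that paper verifies the hypotheses of its Lemma $5.1$, the triangle detection lemma. The proof of that lemma (see Lemma $4.2$ of \cite{OS}) shows that $(f_2,H)$ is a quasi-isomorphism from the cone of $f_1$ to $C_3$, which means that $M$ is acyclic. The argument of \cite{KMOS} depends on the families of metrics only through the way they break. It places no condition on the metric in the interior of $N$, so we may use the one fixed in Section \ref{blowups}.

\vspace{0.3cm}
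The next lemma compares two systems. The objects belonging to the second one carry a prime.

\begin{lemma}\label{compare}
For any two systems there is a chain map
\begin{equation*}
\Phi=\begin{pmatrix}u_3&h_2&K\\0&u_2&h_1\\0&0&u_1\end{pmatrix}:M\otimes\hat{C}(S^3)\rightarrow M',
\end{equation*}
where $u_i$ is the map of a punctured cylinder on $Y_i$. If both systems are symmetric, the data on the cylinders can be chosen symmetric and $\Phi$ equivariant.
\end{lemma}
\begin{proof}
Fix $p$ in the interior of $Z$. All punctures will lie on the arc $[0,1]\times\{p\}$. We identify punctured cobordisms by sliding the puncture along this arc and rescaling collars, which is a contractible choice. We denote broken data by listing the pieces from the incoming end to the outgoing one, separated by bars.

Choose generic data $T_i$ on the punctured cylinder on $Y_i$, going from the first system to the second, and let $u_i$ be the resulting map. For $i=1,2$ choose a generic path $\eta_i$ on the punctured $W_i$, from $W_i|T_{i+1}$ to $T_i|W_i'$. Its map $h_i$ satisfies
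\begin{equation}\label{first}
\partial h_i+h_i\partial=u_{i+1}f_i+f_i'u_i,
\end{equation}
where we abbreviate $f_i\otimes 1$ to $f_i$, and likewise for $H$ below. For each $\spint$ we now have four consecutive paths of data on the punctured $X$:
\begin{equation*}
x_{\spint}|T_3
\xleftarrow{\ \omega_{\spint}\ }W_1|W_2|T_3
\xrightarrow{\ \eta_2\ }W_1|T_2|W_2'
\xrightarrow{\ \eta_1\ }T_1|W_1'|W_2'
\xrightarrow{\ \omega'_{\spint}\ }T_1|x'_{\spint}.
\end{equation*}
The two outer vertices are capped, so by Lemma \ref{null} we can close the loop with null paths. By (A) the loop bounds a regular family $P_{\spint}$ parametrized by a polygon. Finitely many such families suffice for all $\spint$. Set $K=\sum_{\spint}m(P_{\spint},\spint)$. The null edges contribute nothing to (E), and (C) computes the other four. Summing over $\spint$, we get
\begin{equation}\label{second}
\partial K+K\partial=u_3H+h_2f_1+f_2'h_1+H'u_1.
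\end{equation}
Equations (\ref{first}) and (\ref{second}) are the entries above the diagonal in the identity $\partial\Phi=\Phi\partial$.

If both systems are symmetric, choose the $T_i$ and the $\eta_i$ symmetric. The four paths for $\bar{\spint}$ are then conjugate to those for $\spint$. By (\ref{free}) we can choose $P_{\spint}$ for one member of each conjugate pair and use the conjugate family for the other. Then $\Phi$ is equivariant by (B).
\end{proof}

The passage to invariant subcomplexes rests on an elementary observation.

\begin{lemma}\label{sphere}
Let $M$ be an acyclic complex over $\ztwo$ with a chain involution $\jmath$, and let $\D$ be the complex \textup{(\ref{cells})}. Then $(M\otimes\D)^{\jmath}$ is acyclic.
\end{lemma}
\begin{proof}
Every invariant element can be written uniquely as
\begin{equation*}
\sum_{i=0}^2\left(y_i\otimes d_i+\jmath y_i\otimes\jmath d_i\right),\qquad y_i\in M.
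\end{equation*}
Filter by the dimension of the cells. The coordinate $y_i$ identifies the $i$th quotient with the complex $M$, so all three quotients are acyclic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{acyclic}]
First apply Lemma \ref{compare} to the given system and the system of Theorem \ref{usual}. The chain map $\Phi(\,\cdot\otimes\rho_1):M\rightarrow M'$ is triangular, and by (F) its diagonal entries are quasi-isomorphisms. So it is a quasi-isomorphism, and $M$ is acyclic.

Next apply Lemma \ref{compare} to two copies of the given system, obtaining an equivariant map $\Phi$. Consider the composite
\begin{equation*}
M^{\jmath}\xrightarrow{\ y\mapsto y\otimes\rho_1\ }(M\otimes\D)^{\jmath}\xrightarrow{\ \Phi\ }M^{\jmath}.
\end{equation*}
It is triangular, and by (F) its diagonal entries induce the identity of the groups $\HS_{\bullet}(Y_i)$. So it induces an isomorphism in homology. By Lemma \ref{sphere} it also induces zero. Hence $H_*(M^{\jmath})=0$.
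\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a symmetric system, and let $L=M/C_3$ be the mapping cone of $f_1$. The involution preserves each summand of $M$, so we have short exact sequences
\begin{equation*}
0\rightarrow C_2^{\jmath}\xrightarrow{\ \iota\ }L^{\jmath}\xrightarrow{\ \pi\ }C_1^{\jmath}\rightarrow0,
\qquad
0\rightarrow C_3^{\jmath}\longrightarrow M^{\jmath}\longrightarrow L^{\jmath}\rightarrow0.
\end{equation*}
The connecting map of the first is $\HS_{\bullet}(W_1)$. The connecting map of the second is
\begin{equation*}
\delta:H_*(L^{\jmath})\rightarrow\HS_{\bullet}(Y_3),\qquad [(y_2,y_1)]\mapsto[f_2y_2+Hy_1].
\end{equation*}
It is an isomorphism by Proposition \ref{acyclic}, and $\delta\iota_*=\HS_{\bullet}(W_2)$. Define $F_3=\pi_*\delta^{-1}$. The long exact sequence of the first short exact sequence then becomes the required triangle.

We prove invariance and linearity together. Take a second symmetric system, an equivariant $\Phi$ as in Lemma \ref{compare}, and an invariant cycle $\rho$ representing any $r\in\Rin$. The chain map $\Phi(\,\cdot\otimes\rho)$ is equivariant and triangular, so it maps both short exact sequences to their primed versions. Let $\varphi:H_*(L^{\jmath})\rightarrow H_*((L')^{\jmath})$ be the induced map. Under the canonical identifications of the Floer groups, (F) and naturality give $\delta'\varphi=r\delta$ and $\pi'_*\varphi=r\pi_*$. Hence for all $y\in\HS_{\bullet}(Y_3)$
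\begin{equation*}
F_3'(ry)=\pi'_*\varphi\,\delta^{-1}(y)=rF_3(y).
\end{equation*}
Taking $r=1$ shows that $F_3$ does not depend on the system. The same identity then shows that it is $\Rin$-linear.

Finally, the surgery turning $Y_3$ into $Y_1$ determines $Z$, and it determines $\gamma_3$, $\gamma_1$ and $\gamma_2=-\gamma_1-\gamma_3$ up to a common sign, which we have not used. So it determines $F_3$.
\end{proof}

\begin{remark}
An acyclic complex with an involution need not have an acyclic invariant part, even if the action is free. An example is the doubly infinite complex of copies of $\ztwo[\mathbb{Z}/2\mathbb{Z}]$ with differential $1+\jmath$. What excludes this behavior for $M$ is that the unit is carried by a free complex of finite length. This is a chain level form of the relation $Q^3=0$.
\end{remark}

\vspace{0.5cm}
\end{document}
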